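\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\title{The dS$_3$ Entropy from $T\bar T+\Lambda_2$ to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I compute the density of states of the $T\bar T+\Lambda_2$ theory on the stretched dS$_3$ horizon to all orders in Newton's constant. For a unitary holographic seed, I prove a counting formula with exponentially small relative error. It shows that the logarithmic correction at fixed spin has coefficient $-1$, rather than the reported $-3$. When the descendants of the seed are replaced by the de Sitter boundary gravitons, the same flow gives $S_0-3\log S_0+5\log2\pi$, which is the full one loop entropy, and all higher corrections in closed form.
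\end{abstract}

\section{Introduction}
The area law for cosmological horizons \cite{GH} suggests that the static patch of de Sitter space is a quantum system with finitely many states. The area term alone is a weak test of a candidate system, because it can be matched by a choice of Newton's constant. The quantum corrections are a stronger test. For pure gravity in three dimensions, Anninos, Denef, Law and Sun \cite{ADLS} found
\begin{equation}
\log|Z_{S^3}|=S_0-3\log S_0+5\log 2\pi+\sum_{n\ge1}c_nS_0^{-2n},\qquad S_0=\frac{\pi\ell}{2G}. \label{eq:adls}
\end{equation}
Here $\ell/G$ is renormalised so that no odd inverse powers of $S_0$ appear. The remaining coefficients are then unambiguous.

One candidate comes from solvable irrelevant deformations. The $T\bar T$ deformation \cite{SZ,CNST} of a holographic CFT describes AdS$_3$ with a Dirichlet wall \cite{MMV}, and the $T\bar T+\Lambda_2$ deformation describes a bounded patch of dS$_3$ \cite{GST,LLST}. Shyam \cite{Shyam} placed the wall on the stretched horizon and obtained the first two terms of \eqref{eq:adls}. His constant term disagreed with \eqref{eq:adls}, and he left the discrepancy open. Coleman et al.\ \cite{Coleman} identified the microstates as the dressed seed states near $\Delta=c/6$, and asked for an extension to all orders. This article addresses both questions.

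\subsection*{Flow equation for the torus partition function}
Let $R$ be the radius of the wall and $c$ the central charge of the seed. I will use
\begin{equation}
\kappa=\frac{\ell}{4G}=\frac c6,\qquad S_0=2\pi\kappa,\qquad \lambda=\frac{4G\ell}{R^2}.
\end{equation}
This $\lambda$ is $2\pi$ times that of \cite{Shyam}. On a torus of modulus $\tau=\tau_1+i\tau_2$ the flow equation is \cite{DJ,Shyam}
\begin{equation}
\left[\frac{\tau_2}{2}\left(\partial_{\tau_1}^2+\partial_{\tau_2}^2\right)+\left(\lambda\partial_{\tau_2}-\frac{\lambda}{\tau_2}+2\pi\right)\partial_\lambda-\frac{2\pi^2\tau_2(1-\eta)}{\lambda^2}\right]Z=0, \label{eq:flow}
\end{equation}
with $\eta=1$ for $T\bar T$ and $\eta=-1$ for $T\bar T+\Lambda_2$. The $S$ transformation $(\tau,\lambda)\to(-1/\tau,\lambda/|\tau|^2)$ maps solutions to solutions.

\subsection{Earlier computations of the corrected entropy}
The coefficient $-3$ in \cite{Shyam,Coleman} is inherited from the corrected Cardy formula \cite{Carlip,Sen}, whose Bessel function resummation appears in \cite{Loran}. That formula holds at fixed $c$ and large energy, whereas the de Sitter microstates have energy of order $c$. In the latter regime the leading entropy was found in \cite{HKS}, and the logarithm in \cite{MZ} and, with spin, in \cite{PS}. The results of \cite{MZ,PS} apply strictly above the Hawking--Page energy $\Delta=c/6$, so they miss the one energy needed here. It was noted in \cite{Batra} that a wall may change the coefficient of the logarithm in the bulk.

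A separate line of work uses Virasoro characters with central charge in $13+i\mathbb R$, which arise in the dS$_3$ torus amplitude \cite{CJM}. It has produced a conjecture for the exact sphere partition function \cite{CEM}, and proposals for the spectral density of an observer in terms of the modular kernel \cite{BTV,CLP}. The closest work to section \ref{sec:module} is that of Krishnan \cite{Krishnan}, who obtains the area term and $-3\log S_0$ for empty de Sitter space from the continued modular transform. I do not claim the functional form of these kernels as new. What I add is a derivation from \eqref{eq:flow} at finite wall radius, in which counting fixes the normalisation and hence the constant term.

\subsection*{Summary of the main results}
The first result is the exact inverse Laplace transform of an $S$ transformed level of the $T\bar T+\Lambda_2$ theory, for any spin and any $\lambda$. It is given in \eqref{eq:exact}.

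The second is a proof of the microstate count for a unitary holographic seed at $\Delta=c/6$, to all orders in $1/c$. It is given in \eqref{eq:count}. Its first terms, for the smoothed density of levels at fixed spin, are
\begin{equation}
S_{\rm seed}=S_0-\log S_0+\log 2\pi+\log z_L+o(1),\qquad z_L=\sum_{\rm light}e^{-2\pi\Delta}\ge1. \label{eq:main1}
\end{equation}
The count of \cite{Shyam,Coleman} therefore differs from \eqref{eq:adls} already in the logarithm.

The third result repairs this. The stress tensor excitations of the $\eta=-1$ theory have imaginary level spacing, unlike the descendants of a unitary seed. I put the vacuum module built from them in the dual channel, and evaluate the density of primaries at the vacuum. To all orders in $1/\kappa$ this gives
\begin{equation}
e^{S_{hor}}=\frac{4\sinh^2(\pi/\kappa)}{\kappa+\kappa^{-1}}\,e^{2\pi\kappa}, \label{eq:main2}
\end{equation}
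that is,
\begin{equation}
S_{hor}=S_0-3\log S_0+5\log2\pi+\sum_{n\ge1}\frac{(-1)^{n+1}}{n}\big(2\zeta(2n)-1\big)\left(\frac{2\pi}{S_0}\right)^{2n}. \label{eq:main3}
\end{equation}
The logarithm and the constant agree with \eqref{eq:adls}, and no normalisation is adjusted. The choice of module and the definition of $S_{hor}$ are physical inputs, which I state in section \ref{sec:module}.

\subsection{Overview of the calculation}
In section 2, I will solve for the energy levels and find the spacing of the stress tensor excitations. In section 3, I will locate the horizon and say which seed states are to be counted. In section 4, I will derive the three results in turn. The estimates behind the second result are in the appendix.

\section{Solving the flow equation}
\subsection{The energy spectrum}
A single level $e^{-2\pi\tau_2\E+2\pi i\tau_1J}$, with energy $\E/R$ and spin $J$, solves \eqref{eq:flow} when
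\begin{equation}
2(\lambda\E-1)\partial_\lambda\E+\E^2-J^2=\frac{1-\eta}{\lambda^2}.
\end{equation}
This integrates to \cite{GST,LLST}
\begin{equation}
(\lambda\E-1)^2=\eta+2\lambda M+\lambda^2J^2, \label{eq:levels}
\end{equation}
where $M$ is constant along the flow. For $\eta=1$ the seed fixes $M=c/12-\Delta$. For $\eta=-1$, the pair $(M,J)$ labels a Kerr--dS$_3$ geometry. Empty de Sitter space has $M=\kappa/2$, and
\begin{equation}
m=\frac\kappa2-M \label{eq:m}
\end{equation}
is the Killing energy above it, in units of $1/\ell$. For $\eta=-1$ I will also use the chiral variables
\begin{equation}
s=\frac{M+iJ}{2}=\frac{\kappa\alpha^2}{4},\qquad \tilde s=\frac{M-iJ}{2}=\frac{\kappa\tilde\alpha^2}{4}. \label{eq:chiral}
\end{equation}

\subsection{Stress tensor excitations}\label{sec:sound}
Set $\varepsilon=\lambda\E-1$ and $p=\lambda J$. In units of $1/8\pi G\ell$, the energy density is $1+\varepsilon$ and the momentum density is $p$. Differentiating the energy with respect to the circumference gives the pressure $-1+(p^2-\eta)/\varepsilon$. This equation of state is the trace relation that defines the deformation, so it holds pointwise in the classical limit. With time in units of $R$, conservation of the stress tensor reads
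\begin{equation}
\partial_t\varepsilon+\partial_\phi p=0,\qquad \partial_tp+\partial_\phi\frac{p^2-\eta}{\varepsilon}=0.
\end{equation}
The characteristic speeds of this system are $(p\pm\sqrt\eta)/\varepsilon$. For $\eta=1$ these are the known speeds of the boundary gravitons \cite{MR,MMV}.

A quantum of spin $n$ therefore has $\delta\E=n(p\pm\sqrt\eta)/\varepsilon$. By \eqref{eq:levels},
\begin{equation}
\delta M=\varepsilon\,\delta\E-p\,\delta J=\pm n\sqrt\eta, \label{eq:spacing}
\end{equation}
for every $\lambda$ and every background. For $\eta=1$ this is the integer spacing of Virasoro descendants. For $\eta=-1$, one family of modes shifts $s$ by an integer multiple of $i$ at fixed $\tilde s$, and the other does the reverse. The descendants of a unitary seed keep a real spacing in $M$ when they are carried along the flow level by level. They are therefore not the stress tensor excitations of the $\eta=-1$ theory.

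\section{The de Sitter horizon}
The wall reaches a horizon when the right hand side of \eqref{eq:levels} vanishes. For $\eta=-1$ and real $M,J$ this happens at $R=\ell\re\alpha$. The Gibbons--Hawking entropy of the level is then $2\pi\kappa\re\alpha$. For empty de Sitter space the horizon is at $\lambda_*=1/\kappa$.

For $\eta=1$, the spinless level that reaches its horizon at $\lambda_*$ has $\Delta=c/6$. The trajectory of \cite{Coleman} switches from $\eta=1$ to $\eta=-1$ at this point. Matching the right hand side of \eqref{eq:levels} across the switch gives
\begin{equation}
m=\Delta-\frac c6,\qquad (\lambda_*\E-1)^2=-\frac{2m}{\kappa}+\frac{J^2}{\kappa^2}. \label{eq:junction}
\end{equation}
The density of dressed levels per unit Killing energy is thus the density of the seed at $\Delta=c/6$. The identification $M=\Delta-c/12$, implicit in the entropy formula of \cite{Shyam}, reverses the sign of $m$ and gives the same density at $m=0$.

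I will write $D_J$ for the number of levels of spin $J$ that are real on the stretched horizon. By \eqref{eq:junction}, these are the seed states with $m\le J^2/2\kappa$.

\section{Density of states}
Let $u=\tau_2-i\tau_1$ and $v=\tau_2+i\tau_1$, treated as independent complex variables. The $S$ transformation sends $(u,v,\lambda)$ to $(1/u,1/v,\lambda/uv)$. All the densities below are built from the entire function
\begin{equation}
k(a,s)=\oint\frac{du}{i}\,e^{2\pi us+2\pi a/u}=2\pi\sqrt{\frac as}\;I_1\!\left(4\pi\sqrt{as}\right). \label{eq:k}
\end{equation}
Integrating its power series term by term gives, for $\re u>0$,
\begin{equation}
e^{2\pi a/u}-1=\int_0^\infty ds\,k(a,s)\,e^{-2\pi us}. \label{eq:klaplace}
\end{equation}

\subsection{The exact inverse Laplace transform}
As in \cite{Shyam}, I define the density associated with a term $Z^S$ of the dual channel by a double contour integral,
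\begin{equation}
\rho(\E,J)=\frac12\oint\frac{du}{i}\oint\frac{dv}{i}\;e^{\pi u(\E+J)+\pi v(\E-J)}\,Z^S(u,v). \label{eq:def}
\end{equation}
I take both contours to be large counterclockwise circles. The factor $1/2$ is the Jacobian from $(\E\pm J)/2$ to $(\E,J)$, so $\rho$ counts levels per unit $\E$ at a given integer spin.

\paragraph{The CFT case:}
A state of weights $(h,\bar h)$ gives $Z^S=e^{2\pi a/u+2\pi\bar a/v}$, where $a=c/24-h$ and $\bar a=c/24-\bar h$. Then
\begin{equation}
\rho_{h,\bar h}(\E,J)=\frac12\,k\!\left(a,\frac{\E+J}{2}\right)k\!\left(\bar a,\frac{\E-J}{2}\right). \label{eq:cft}
\end{equation}
By \eqref{eq:klaplace}, this is the ordinary inverse Laplace transform for $\E>|J|$. For the vacuum at $J=0$,
\begin{equation}
\rho_{0,0}\simeq\frac{2\pi^3c^2}{9}\,\frac{e^{S}}{S^3},\qquad S=2\pi\sqrt{\frac{c\,\E}{3}}. \label{eq:cardy}
\end{equation}
The factor $S^{-3}$ is the origin of the $-3$ in \cite{Shyam,Coleman}. At the de Sitter point $S=S_0=\pi c/3$, so the factor $c^2$ also contributes to the logarithm, and \eqref{eq:cardy} equals $2\pi e^{S_0}/S_0$.

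\paragraph{The $T\bar T+\Lambda_2$ case:}
Take $\eta=-1$ and a level with labels $(M_0,J_0)$, which may be complex. Its $S$ transform is
\begin{equation}
Z^S=\exp\left[-\frac{\pi(u+v)}{\lambda}+\frac{\pi(Y-J_0)}{u}+\frac{\pi(Y+J_0)}{v}\right],
\end{equation}
where
\begin{equation}
Y^2+(X-M_0)^2=Q_0^2,\qquad X=\frac{uv}{\lambda},\qquad Q_0^2=M_0^2+J_0^2. \label{eq:circle}
\end{equation}
On large circles $Y$ is single valued. I take the branch $Y\simeq iX$; the other branch changes only the overall sign of the result.

Write $\hat\E=\E-1/\lambda$ and trade $v$ for $w=uv$. The total exponent in \eqref{eq:def} becomes $\pi(Au+B/u)$, with
\begin{equation}
A=\hat\E+J+\frac{Y+J_0}{w},\qquad B=w(\hat\E-J)+Y-J_0.
\end{equation}
These depend only on $w$, so the $u$ integral can be done:
\begin{equation}
\rho=\frac{\pi}{i}\oint dw\;I_0\!\left(2\pi\sqrt{AB}\right). \label{eq:I0}
\end{equation}
Define $M$ in terms of $\E$ by \eqref{eq:levels}, so that $\hat\E^2-J^2=2M/\lambda-1/\lambda^2$. Multiplying out and using \eqref{eq:circle} gives
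\begin{equation}
AB=2(MM_0-JJ_0)+2(X-M_0)\left(M-\frac1\lambda\right)+2\hat\E\,Y.
\end{equation}
The definition of $M$ also describes a circle, $(M-1/\lambda)^2+\hat\E^2=Q^2$, with $Q^2=M^2+J^2$. I parameterise the two circles by
\begin{equation}
(X-M_0,\,Y)=Q_0(\cos\varphi,\sin\varphi),\qquad \left(M-\tfrac1\lambda,\,\hat\E\right)=Q(\cos\varphi_*,\sin\varphi_*).
\end{equation}
Let $s_0,\tilde s_0$ be the chiral variables of $(M_0,J_0)$. Set $\xi^2=4ss_0$ and $\tilde\xi^2=4\tilde s\tilde s_0$, with signs chosen so that $\xi\tilde\xi=QQ_0$. Then
\begin{equation}
AB=\xi^2+\tilde\xi^2+2\xi\tilde\xi\cos(\varphi-\varphi_*).
\end{equation}
Neumann's addition theorem, which holds for all complex arguments, now gives
\begin{equation}
I_0\!\left(2\pi\sqrt{AB}\right)=\sum_{n\in\mathbb Z}I_n(2\pi\xi)\,I_n(2\pi\tilde\xi)\,e^{in(\varphi-\varphi_*)}.
\end{equation}
On the chosen branch, the $w$ contour deforms to a line of large positive $\im\varphi$ along which $\re\varphi$ decreases by $2\pi$. The integrand is entire and periodic in $\varphi$, so $\oint dw$ becomes $\lambda Q_0\int_0^{2\pi}\sin\varphi\,d\varphi$. Only $n=\pm1$ survive:
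\begin{equation}
\rho=-2\pi^2i\,\lambda\hat\E\,\frac{Q_0}{Q}\,I_1(2\pi\xi)\,I_1(2\pi\tilde\xi).
\end{equation}
The case $QQ_0=0$ follows by continuity. Since $dM=\lambda\hat\E\,d\E$, the density per unit $M$, defined by $\rho\,d\E=\varrho\,dM$, is
\begin{equation}
\varrho(M,J)=-\frac i2\,k(s_0,s)\,k(\tilde s_0,\tilde s). \label{eq:exact}
\end{equation}
No approximation has been made. The density factorises and is independent of $\lambda$, although $Z^S$ has neither property. The constant phase will cancel in section \ref{sec:module}.

\paragraph{Near horizon limit:}
The Jacobian $\lambda\hat\E$ is a redshift factor and vanishes on the horizon, while $\varrho$ stays finite. Keeping only the ground level $M_0=\kappa/2$, $J_0=0$, as in \cite{Shyam}, gives
\begin{equation}
|\varrho(\kappa/2,0)|=2\pi^2I_1(S_0/2)^2\simeq\frac{2\pi}{S_0}\,e^{S_0}.
\end{equation}

\subsection{Counting the levels of a unitary seed}
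At the Hawking--Page energy, the heavy states of the dual channel contribute as much to the partition function as the light ones. It is therefore not obvious that \eqref{eq:cft} counts the actual levels there. I will now state conditions under which it does.

\paragraph{Assumptions:}
Consider a sequence of unitary, modular invariant CFTs with $c\to\infty$, each with a vacuum, a discrete spectrum and integer spins. Write
\begin{equation}
Z(u,v)=\sum e^{-2\pi u(h-c/24)-2\pi v(\bar h-c/24)}=Z(1/u,1/v),\qquad \re u,\ \re v>0.
\end{equation}
I call the seed holographic if, for all real $u,v>0$ with $uv\neq1$,
\begin{equation}
\log Z(u,v)\le\frac{\pi\kappa}{2}\max\left(u+v,\ \frac1u+\frac1v\right)+o(c). \label{eq:H}
\end{equation}
The right hand side is the value given by thermal AdS$_3$ and BTZ. This behaviour was conjectured in \cite{HKS} and proved in \cite{DPQ} for spectra that are sparse below dimension $c/12+\epsilon$ and below twist $c/12$. Only \eqref{eq:H} will be used.

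A discrete spectrum has to be counted in a window. Let $g$ be a fixed continuous, integrable function of the form $g(m)=\int_{-1/12}^{1/12}dt\,\hat g(t)e^{-2\pi itm}$, and define
\begin{equation}
N_J[g]=\sum_{\text{states of spin }J}f\!\left(\Delta-\frac c6\right),\qquad f(m)=g(m)\,e^{-2\pi m-\pi m^2/2\kappa}. \label{eq:window}
\end{equation}
The function $g$ selects a band of width of order one. The factor $e^{-2\pi m}$ removes the growth of the density across the band. The Gaussian tends to one on the band and controls the tails.

\paragraph{The counting formula:}
Call a state light if $h,\bar h\le c/28$. For every holographic seed,
\begin{equation}
N_J[g]=\sum_{\rm light}\int_{|J|}^\infty d\E\,f\!\left(\E-\frac\kappa2\right)\rho_{h,\bar h}(\E,J)+O\!\left(e^{\frac{143}{144}S_0+o(c)}\right). \label{eq:count}
\end{equation}
The proof is in appendix \ref{app:proof}. Its main step uses the Gaussian to move the Laplace contour away from the Hawking--Page temperature, to a line on which the heavy states can be bounded. Since the error is exponentially smaller than $e^{S_0}$, \eqref{eq:count} determines the count to all orders in $1/c$.

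\paragraph{The logarithm and the constant:}
Fix $J$. For bounded $m$, and a light state of bounded dimension $\Delta$, the asymptotics of $I_1$ give
\begin{equation}
\rho_{h,\bar h}\!\left(\frac\kappa2+m,J\right)=\frac1\kappa\,e^{S_0+2\pi m-2\pi\Delta}\,(1+o(1)). \label{eq:pointwise}
\end{equation}
The inequalities $I_1(x)\le e^x/\sqrt{2\pi x}$ and $2\sqrt{as}\le a+s$ show that a constant times $\kappa^{-1}e^{S_0+2\pi m-2\pi\Delta}$ is an upper bound for all light states and all $m\ge-\kappa/4$. For $m<-\kappa/4$, the inequality $I_1(x)\le xe^x/2$ gives the same bound up to a power of $\kappa$. That region is negligible, because the Gaussian there is below $e^{-\pi\kappa/32}$.

If $g\ge0$, every term of the sum in \eqref{eq:count} is nonnegative. Keeping only the vacuum and using dominated convergence gives, for every holographic seed,
\begin{equation}
N_J[g]\ge\frac{2\pi}{S_0}\,e^{S_0}\left(\int g+o(1)\right). \label{eq:lower}
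\end{equation}
This already excludes a density of order $e^{S_0}/S_0^3$.

For the rest of this subsection, suppose also that $\sum_{\rm light}e^{-2\pi\gamma\Delta}$ stays bounded as $c\to\infty$, for some $\gamma<1$. This says that the gas of light states is strictly below its Hagedorn temperature at the Hawking--Page point. The tail of the sum over light states is then uniformly small, and for $g$ of any sign
\begin{equation}
N_J[g]=\frac{2\pi}{S_0}\,e^{S_0}\left(z_L\int g+o(1)\right),\qquad z_L=\sum_{\rm light}e^{-2\pi\Delta}. \label{eq:asym}
\end{equation}
This is \eqref{eq:main1}. If all spins are counted together, the prefactor $2\pi/S_0$ is replaced by $\sqrt{2\pi/S_0}$, as explained at the end of the appendix.

\paragraph{The number of real levels:}
Two choices of $g$ turn \eqref{eq:asym} into a count with a sharp cutoff:
\begin{equation}
g_+(m)=\frac{\sin^2(\pi m/12)}{m^2}+\frac{\cos^2(\pi m/12)}{(m-6)^2},\qquad
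g_-(m)=\frac{(49-m'^2)\cos^2(\pi m'/12)}{(36-m'^2)^2},
\end{equation}
where $m'=m+7$. Both are integrable and entire of exponential type $\pi/6$, so both are admissible.

The function $g_+$ is at least a positive constant times $1/(1+m^2)$. Its window $f$ is therefore positive everywhere, and bounded below by a positive constant on $-\kappa\le m\le1$. For large $c$ this range contains all the real levels, so $D_J$ is at most a constant times $N_J[g_+]$.

The function $g_-$ is nonpositive outside $-14\le m\le0$, so $D_J$ is at least a constant times $N_J[g_-]$. Poisson summation over $m'\in6+12\mathbb Z$ shows that $\int g_->0$, because only the two positive terms at $m'=\pm6$ survive. Together the two bounds give
\begin{equation}
\log D_J=S_0-\log S_0+O(1). \label{eq:dim}
\end{equation}

\subsection{The entropy from the de Sitter vacuum module}\label{sec:module}
The factor $z_L$ is the partition function of the light states of the seed, which include the AdS$_3$ boundary gravitons. By \eqref{eq:spacing}, those are the wrong excitations for $\eta=-1$. I will now repeat the calculation with the de Sitter ones. There are two inputs.

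\paragraph{The module:}
I take the dual channel to consist of the ground level and a Fock space for each family of modes in section \ref{sec:sound}. The modes with $n=1$ are omitted, since they move the wall by an isometry of empty dS$_3$. In each chiral sector the levels $s_n$ and their multiplicities $d_n$ are
\begin{equation}
s_n=\sigma_-+i\left(n-\frac1{24}\right),\qquad \sum_{n\ge0}d_nq^n=\prod_{n\ge2}\frac{1}{1-q^n},\qquad \sigma_\pm=\frac{(\kappa\pm i)^2}{4\kappa}. \label{eq:module}
\end{equation}
Note that $\sigma_+=\sigma_-+i$. Equivalently, $s_n=i(n-c_*/24)$ with $c_*=13+6i(\kappa-\kappa^{-1})$. This is the Virasoro vacuum module of dS$_3$ gravity, including the one loop shift by $13$ \cite{CJM}. Writing $\im c_*$ in this way defines the renormalised coupling $\kappa$, which is the only parameter.

\paragraph{The entropy:}
The levels in the direct channel form towers $s+i(n-1/24)$ in each sector, with multiplicities given by the partition numbers $P(n)$. The oscillators in a tower are motions of the wall, so I count each tower once and label it by $(s,\tilde s)$. Let $\varrho_{\rm prim}$ be the resulting density per unit $M$. As in \cite{Shyam}, the entropy is the logarithm of the density at the quantum numbers of the vacuum:
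\begin{equation}
S_{hor}=\log|\varrho_{\rm prim}|\quad\text{at}\quad s=\tilde s=\sigma_-. \label{eq:Sdef}
\end{equation}

\paragraph{Removing the descendants:}
Because \eqref{eq:exact} factorises, $\varrho_{\rm prim}=-\frac i2K(s)K(\tilde s)$, where $K$ solves
\begin{equation}
\sum_{n\ge0}d_n\,k(s_n,s)=\sum_{n\ge0}P(n)\,K\!\left(s-i\left(n-\tfrac1{24}\right)\right). \label{eq:deconv}
\end{equation}
This equation is meant order by order in $1/\kappa$, at fixed $\alpha$ with $\re\alpha>0$ and $\im\alpha>0$. The unknown $K$ is $\kappa^{-1/2}e^{\pi\kappa\alpha}$ times a power series in $1/\kappa$ whose coefficients are analytic in $\alpha$. At each order, the $n$th term is its multiplicity times a polynomial in $n$ times $q^n$. Here $q=e^{2\pi i\alpha}$ on the left and $q=e^{-2\pi i/\alpha}$ on the right, so both sums converge.

Let $\eta_D$ be the Dedekind function. At leading order, the right hand side multiplies $K$ by $1/\eta_D(-1/\alpha)$, which does not vanish. The solution is therefore unique. I will show that it is
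\begin{equation}
K(s)=\int\frac{du}{i}\,\frac{e^{2\pi us}}{\sqrt{iu}}\left(e^{2\pi\sigma_-/u}-e^{2\pi\sigma_+/u}\right), \label{eq:Kint}
\end{equation}
where the integral stands for its expansion about the saddle $u=1/\alpha$.

The expansion of $k(s_n,s)$ comes from the same saddle of \eqref{eq:k}. Each order involves finitely many derivatives of the integrand at the saddle, so the expansion commutes with locally uniformly convergent sums. Near the saddle, both $1/u$ and $-u$ lie in the upper half plane. The sums on the two sides of \eqref{eq:deconv} can thus be done under the integral:
\begin{equation}
\sum_nd_n\,e^{2\pi s_n/u}=\frac{e^{2\pi\sigma_-/u}-e^{2\pi\sigma_+/u}}{\eta_D(1/u)},\qquad
\sum_nP(n)\,e^{-2\pi iu(n-1/24)}=\frac1{\eta_D(-u)}.
\end{equation}
Since $\eta_D(1/u)=\sqrt{iu}\,\eta_D(-u)$, the two integrands coincide. This proves \eqref{eq:Kint}.

The function $u^{-1/2}e^{2\pi\sigma/u}$ is the Laplace transform, in the convention of \eqref{eq:klaplace}, of $\sqrt{2/s}\,\cosh(4\pi\sqrt{\sigma s})$. The saddle gives the growing exponential, $e^{4\pi\sqrt{\sigma s}}/\sqrt{2s}$. Using $4\pi\sqrt{\sigma_\pm s}=\pi(\kappa\pm i)\alpha$, I find
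\begin{equation}
K(s)=-2i\,e^{-i\pi/4}\sqrt{\frac2\kappa}\;\frac{\sin\pi\alpha}{\alpha}\;e^{\pi\kappa\alpha}.
\end{equation}
The series terminates after its first term, and that term continues analytically to all $\re\alpha>0$. In the product of the two sectors the phases cancel the $-i$ of \eqref{eq:exact}:
\begin{equation}
\varrho_{\rm prim}(M,J)=\frac4\kappa\,\frac{\sin\pi\alpha\,\sin\pi\tilde\alpha}{\alpha\,\tilde\alpha}\;e^{\pi\kappa(\alpha+\tilde\alpha)}. \label{eq:prim}
\end{equation}
For real $M$ and $J$ we have $\tilde\alpha=\bar\alpha$. The density is then nonnegative, and its exponent is the Kerr--dS$_3$ entropy. Any value of $\re c_*$ other than $13$ would multiply \eqref{eq:prim} by a phase depending on $\re\alpha$, so reality alone also fixes the one loop shift.

\paragraph{The vacuum:}
At the point \eqref{eq:Sdef} we have $\alpha=\tilde\alpha=1-i/\kappa$. Then $\sin\pi\alpha=i\sinh(\pi/\kappa)$ and $|\alpha\tilde\alpha|=1+\kappa^{-2}$, so
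\begin{equation}
e^{S_{hor}}=\frac{4\sinh^2(\pi/\kappa)}{\kappa+\kappa^{-1}}\,e^{2\pi\kappa}
=\frac{(2\pi)^5}{S_0^3}\,e^{S_0}\left(\frac{\sinh(\pi/\kappa)}{\pi/\kappa}\right)^2\frac{1}{1+\kappa^{-2}}.
\end{equation}
This is \eqref{eq:main2}. The series $\log(\sinh\pi x/\pi x)=\sum_{n\ge1}(-1)^{n+1}\zeta(2n)x^{2n}/n$ then gives \eqref{eq:main3}. No odd inverse powers appear, so $2\pi\kappa$ is the renormalised $S_0$ of \eqref{eq:adls}.

The vacuum label is complex, but the same number is attained at a real point. The null states of the module have $(\alpha,\tilde\alpha)=(1\pm i/\kappa,\,1\mp i/\kappa)$. These labels have real $M$, spin $J=\pm1$ and horizon radius exactly $\ell$. There $\varrho_{\rm prim}=e^{S_{hor}}$, with no absolute value.

There is also a check that does not single out a point. At fixed $m$ and $J$ we have $\alpha=1-(m-iJ)/\kappa+O(\kappa^{-2})$, and \eqref{eq:prim} becomes
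\begin{equation}
\varrho_{\rm prim}=\frac{(2\pi)^5}{S_0^3}\,e^{S_0}\,\left(m^2+J^2+O(\kappa^{-1})\right)e^{-2\pi m}. \label{eq:probe}
\end{equation}
Up to a sign, $(m^2+J^2)e^{-2\pi m}$ is the leading singly wound term in the sphere determinant of a heavy field of mass $m$ and spin $J$; see equation (1.12) of \cite{ADLS}. So \eqref{eq:probe} is the one loop sphere partition function times a worldline factor, as expected for the density of states seen by an observer \cite{Maldacena}.

\section{Discussion}
The two entropies \eqref{eq:main1} and \eqref{eq:main3} have a common interpretation. In \cite{ADLS}, an isometry group $H$ contributes the factor $(2\pi\gamma_0)^{\dim H}/\operatorname{vol}H$, with $\gamma_0^2=2\pi/S_0$. For $SO(4)$, of volume $(2\pi)^4$, this is $(2\pi)^5/S_0^3$. For the subgroup $U(1)^2$ preserved by a wall, it is $2\pi/S_0$, which is exactly the prefactor in \eqref{eq:asym}. This suggests that a unitary seed sees only the symmetries of the wall. In \eqref{eq:prim} the other four generators appear through the null states, which produce a double zero at empty de Sitter space. For a unitary seed, the corresponding factor is $(1-e^{-2\pi})^2$, which does not vanish. I offer this as an interpretation, and have not derived it from a bulk path integral with a wall.

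The results differ in status. Equation \eqref{eq:exact} is an identity. Equations \eqref{eq:count} and \eqref{eq:lower} are proved for every seed obeying \eqref{eq:H}, and \eqref{eq:asym} and \eqref{eq:dim} under the additional bound on the light states. They confirm the area term of \cite{Shyam,Coleman} and correct the logarithm. Equation \eqref{eq:main3} follows from the inputs \eqref{eq:module} and \eqref{eq:Sdef}. I have not constructed a unitary system with a discrete spectrum whose smoothed density is \eqref{eq:prim}. By \eqref{eq:lower}, such a system cannot come from a holographic seed through the matching \eqref{eq:junction}.

The coefficients $c_n$ in \eqref{eq:main3} are predictions. Unlike the logarithm and the constant, they depend on using \eqref{eq:Sdef} beyond leading order. With $b^2=i/\kappa$, the result \eqref{eq:main2} equals $16\sin^2(\pi b^2)\sin^2(\pi b^{-2})/(b^{-2}-b^2)$, up to a phase and exponentially small corrections. A closed form of this type was conjectured in \cite{CEM}. The continuation of $SU(2)$ Chern--Simons theory in \cite{ADLS} is different: its coefficient of $\kappa^{-2}$ is $\pi^2/3-6$, against $\pi^2/3-1$ here. A three loop calculation in the metric variables would decide between them. The phase of $Z_{S^3}$, the other modular images and bulk matter are not treated here.

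\appendix
\section{Proof of the counting formula}\label{app:proof}
The function $Z(u,v)e^{-\pi\kappa(u+v)/2}$ decreases in each real argument, and the bound in \eqref{eq:H} is continuous. Comparing with a fine finite grid shows that \eqref{eq:H} holds uniformly on compact sets, including on the curve $uv=1$.

\paragraph{Integral representation:}
For any real $y$, and with $\beta=y+it$, a Gaussian integral gives
\begin{equation}
f(m)=\int_{-\infty}^\infty dt\,F(\beta)\,e^{-2\pi\beta m},\qquad F(\beta)=\sqrt{2\kappa}\int_{-1/12}^{1/12}dt'\,\hat g(t')\,e^{2\pi\kappa(\beta-1-it')^2}.
\end{equation}
The function $F$ is entire. Writing $x_+=\max(x,0)$, it obeys
\begin{equation}
|F(\beta)|\le\sqrt{2\kappa}\,\|\hat g\|_1\,e^{2\pi\kappa\left[(1-y)^2-(|t|-1/12)_+^2\right]},\qquad \int dt\,|F(1+it)|\le\|\hat g\|_1. \label{eq:Fbound}
\end{equation}
For $y>0$ the sum over states converges absolutely. Projecting on to spin $J$ gives
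\begin{equation}
N_J[g]=\int dt\,F(\beta)\,e^{\pi\kappa\beta}\int_{-1/2}^{1/2}dx\,e^{-2\pi ixJ}\,Z(u,v),\qquad u=\beta-ix,\quad v=\beta+ix. \label{eq:rep}
\end{equation}
By modular invariance, $Z(u,v)=\sum e^{2\pi a/u+2\pi\bar a/v}$. The light states are those with $a,\bar a\ge\kappa/28$. Call their contribution to this sum $Z_L$, and the remainder $Z_H$. Define
\begin{equation}
r=\re\frac1u=\frac{y}{y^2+(t-x)^2},\qquad \bar r=\re\frac1v=\frac{y}{y^2+(t+x)^2}.
\end{equation}

\paragraph{The heavy states:}
Take $y=3/4$, so that $r,\bar r\le4/3$. I claim that for $|t|\le1$ and $|x|\le1/2$,
\begin{equation}
|Z_H|\le\exp\left[\pi\kappa\left(\frac{13}{12}+\frac43t^2\right)+o(c)\right]. \label{eq:heavy}
\end{equation}
If $r\bar r\le1$, use $|Z_H|\le Z(r,\bar r)$ and \eqref{eq:H}. The claim follows from
\begin{equation}
\frac12\left(\frac1r+\frac1{\bar r}\right)=y+\frac{x^2+t^2}{y}\le\frac{13}{12}+\frac43t^2.
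\end{equation}
If $r\bar r>1$, then $r$ and $\bar r$ both lie in $[3/4,4/3]$, and $0<r-1/\bar r\le7/12$. The states with $a<\kappa/28$ contribute at most
\begin{equation}
e^{2\pi\frac{\kappa}{28}\left(r-1/\bar r\right)}\,Z(1/\bar r,\bar r)\le\exp\left[\pi\kappa\left(\frac1{24}+\frac{25}{24}\right)+o(c)\right],
\end{equation}
where I used $(\bar r+1/\bar r)/2\le25/24$. The states with $\bar a<\kappa/28$ obey the same bound. This proves \eqref{eq:heavy}.

Now combine \eqref{eq:Fbound} and \eqref{eq:heavy}. For $|t|\le1$, the exponent of the heavy part of the integrand in \eqref{eq:rep}, in units of $\pi\kappa$ and up to $o(1)$, is at most
\begin{equation}
\frac34+\frac18+\frac{13}{12}+\left[\frac43t^2-2\left(|t|-\frac1{12}\right)_+^2\right]\le\frac{47}{24}+\frac1{36}=\frac{143}{72}.
\end{equation}
The bracket is largest at $|t|=1/4$. Since $\pi\kappa=S_0/2$, this is the error stated in \eqref{eq:count}.

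For $|t|>1$, use instead
\begin{equation}
|Z_H|\le|Z|+|Z_L|\le Z\left(\tfrac34,\tfrac34\right)+Z\left(\tfrac43,\tfrac43\right)\le e^{4\pi\kappa/3+o(c)}.
\end{equation}
The exponent is then at most $\frac34+\frac18+\frac43-2(|t|-\frac1{12})^2$. This is below $1$ and falls quadratically, so the region is negligible.

\paragraph{The light states:}
For real $x$, the finite sum $Z_L$ is analytic and bounded in the strip $3/4\le\re\beta\le1$, and $F$ decays there like a Gaussian. Its contour can therefore be moved to $y=1$, where $r,\bar r\le1$. On that line,
\begin{equation}
\int dt\,\left|F(\beta)e^{\pi\kappa\beta}\right|\sum_{\rm light}e^{2\pi(a+\bar a)}\le\|\hat g\|_1\,e^{\pi\kappa}Z(1,1)\le e^{S_0+o(c)}. \label{eq:budget}
\end{equation}
I will make two changes to each light term, and measure their cost against \eqref{eq:budget}.

First, replace $e^{2\pi a/u}e^{2\pi\bar a/v}$ by $(e^{2\pi a/u}-1)(e^{2\pi\bar a/v}-1)$. Since $a,\bar a\ge\kappa/28$, the difference is at most $3e^{2\pi(a+\bar a)}e^{-S_0/28}$.

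Second, extend the $x$ integral to the whole real line. For $|x|>1/2$, one of $|t\pm x|$ exceeds $1/2$, so one of $r,\bar r$ is below $4/5$. Using $|e^z-1|\le|z|e^{\re z}$ for $\re z\ge0$, the added integrand is at most
\begin{equation}
\frac{4\pi^2a\bar a}{|u||v|}\,e^{2\pi(a+\bar a)}\,e^{-S_0/140}.
\end{equation}
The Cauchy--Schwarz inequality gives $\int dx/|u||v|\le\pi$. Both changes therefore lie within the error of \eqref{eq:count}.

By \eqref{eq:klaplace}, the modified term equals
\begin{equation}
\int_{-\infty}^\infty dJ'\,e^{2\pi ixJ'}\int_{|J'|}^\infty d\E\,\rho_{h,\bar h}(\E,J')\,e^{-2\pi\beta\E}.
\end{equation}
The inner integral is continuous and integrable in $J'$, and the whole expression is integrable in $x$. Fourier inversion thus sets $J'=J$. The $t$ integral then returns $f(\E-\kappa/2)$, which proves \eqref{eq:count}.

To count all spins together, omit the $x$ integral in \eqref{eq:rep} and set $x=0$. The heavy states obey the same bounds. By \eqref{eq:klaplace}, each light state now gives the density $k(a+\bar a,\E)$. This obeys \eqref{eq:pointwise} and the bounds below it with $1/\kappa$ replaced by $1/\sqrt\kappa$.

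\end{document}
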